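\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\KHI}{\mathit{KHI}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\FM}{FM}

\title{Higher rank instanton homology and the Alexander polynomial}
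\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $U(N)$ instanton homology of a knot in a homology sphere carries
$N-1$ commuting operators determined by a Seifert surface. We show, for
every $N$, that the Euler characteristics of their simultaneous
generalized eigenspaces are the coefficients of
$\Delta_K(t_1)\cdots\Delta_K(t_{N-1})$, and we find the corresponding
eigenvalues. The case $N=2$ is due to Kronheimer--Mrowka and Lim, and the
case $N=3$ was conjectured by Daemi, Iida and Scaduto. As an application,
we obtain non-abelian $SU(N)$ representations, with prescribed meridional
holonomy, for all knots with non-trivial Alexander polynomial.
\end{abstract}

\section{Introduction}

Let $K$ be a knot in an integral homology $3$-sphere, and let $F$ be a
torus with a disk removed. Gluing $F\times S^1$ to the knot complement,
with $S^1$ going to the meridian and $\partial F$ to the longitude,
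produces a closed manifold $Z(K)$, in which a Seifert surface closes up to
a surface $\bar\Sigma$. For each $N\ge2$, a non-separating curve in $F$
determines a $U(N)$ bundle on $Z(K)$ whose instanton Floer homology is
defined. The Chern classes $c_2,\dots,c_N$ of the universal bundle give
operators $\mu_2(\cdot),\dots,\mu_N(\cdot)$ on this group. The knot
homology $\KHI^N(K)$ is the generalized eigenspace of $\mu_2(\pt)$ for the
eigenvalue $N$; see \cite{KM-sutures,DX,DIS}. It has a relative mod $2$
grading, and it splits as
\[
   \KHI^N(K)=\bigoplus_{\lambda\in\C^{N-1}}\KHI^N(K,\lambda)
\]
into simultaneous generalized eigenspaces of
$(\mu_2(\bar\Sigma),\dots,\mu_N(\bar\Sigma))$.

For $1\le j\le N-1$, define
$\lambda_j=(\lambda_{j,2},\dots,\lambda_{j,N})$ by
\begin{equation}\label{eq:lambda}
  \sum_{r=2}^N\lambda_{j,r}\,x^{N-r}
  =2\sin\frac{\pi j}{N}
   \prod_{\substack{1\le k\le N-1\\ k\ne j}}
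   \Bigl(x+2i\cos\frac{\pi k}{N}\Bigr).
\end{equation}
By Lagrange interpolation, these vectors form a basis of $\C^{N-1}$. We
shall prove:

\begin{theorem}\label{thm:main}
Let $N\ge2$, and let $K$ be a knot in an integral homology sphere, with
symmetrized Alexander polynomial $\Delta_K$. Then
\[
  \sum_{n\in\Z^{N-1}}
  \chi\Bigl(\KHI^N\bigl(K,\textstyle\sum_j n_j\lambda_j\bigr)\Bigr)\,
  t_1^{n_1}\cdots t_{N-1}^{n_{N-1}}
  =\pm\,\Delta_K(t_1)\cdots\Delta_K(t_{N-1}).
\]
If $\lambda$ is not an integer combination of the $\lambda_j$, then
$\chi(\KHI^N(K,\lambda))=0$.
\end{theorem}

The sign depends on which half of the mod $2$ grading is called even, and
we do not track it. There are versions for links and for closed
$3$-manifolds (Theorems~\ref{thm:closed} and~\ref{thm:links}).

For $N=2$ we have $\lambda_1=2$, and we recover the formula of Kronheimer
and Mrowka \cite{KM-alexander} and Lim \cite{Lim}; in \cite{KM-alexander}
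the sign is also determined for a canonical grading. Li and Ye
\cite{LY1,LY2} have extended the rank $2$ formula to all balanced sutured
manifolds. For $N=3$ we have $\lambda_1=(\sqrt3,-i\sqrt3)$ and
$\lambda_2=(\sqrt3,i\sqrt3)$, and the theorem reads
\[
  \sum_{a,b}\chi\bigl(\KHI^3(K,(\sqrt3\,a,\,i\sqrt3\,b))\bigr)\,x^ay^b
  =\pm\,\Delta_K(xy)\,\Delta_K(xy^{-1}).
\]
This confirms the prediction of Daemi, Iida and Scaduto
\cite[section 9]{DIS}, which was based on the conjecture of Mari\~no and
Moore \cite{MM} about higher rank Donaldson invariants. For general $N$,
the closest earlier results are Kronheimer's calculation \cite{Kr} of an
invariant of knot-surgered $K3$ surfaces in terms of
$\prod_j\Delta_K(e^{2\pi ij/N})$, and the formula $|H_1|^{N-1}$ for the
Euler characteristic of framed instanton homology \cite{DIS}.

Our proof uses no skein sequence, and it has two parts. The first computes
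a supertrace on the Floer homology of a $3$-manifold $Y$ by cutting
$S^1\times Y$ along $S^1\times\Sigma$, for a surface $\Sigma\subset Y$.
This shows that the supertrace is a homogeneous function of the Alexander
polynomial, of degree $N-1$. Excision makes the function multiplicative,
and varying $\Sigma$ in a fixed $Y$ then yields the product formula with
some unknown vectors in place of the $\lambda_j$. The second part
identifies these vectors from the moduli spaces of charge less than one on
$T^2\times\Sigma$, which are finite covers of Hilbert schemes of points.

Several ideas are borrowed. Extracting the Alexander polynomial from a
field theory built out of representations of the symplectic group goes
back to Frohman and Nicas \cite{FN} and Donaldson \cite{Do-tqft}. The ring
associated to $S^1\times\Sigma$ was described by Mu\~noz \cite{Mu} in rank
$2$ and by Daemi and Xie \cite{DX} in higher rank. The point classes on
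$T^4$ were studied by Xie \cite{Xie}. Our calculation on the Hilbert scheme
combines the recursion of Ellingsrud, G\"ottsche and Lehn \cite{EGL} with
a form of Nekrasov's Dyson--Schwinger equation \cite{Ne}, whose leading
order solution is the one in \cite{MaN}. The sines and Chebyshev
polynomials in \eqref{eq:lambda} are familiar in physics \cite{DS,MM}.

Section~\ref{sec:background} collects what we need about Floer homology.
The two parts of the proof occupy sections~\ref{sec:product}
and~\ref{sec:eigenvalues}. Section~\ref{sec:applications} gives
applications, one of which answers a question of Daemi and Xie about
$SU(N)$ representations for all knots with $\Delta_K\ne1$. It rests on the
following immediate consequence of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:rank}
If $\Delta_K=\sum a_nt^n$, then
$\dim\KHI^N(K)\ge\bigl(\sum_n|a_n|\bigr)^{N-1}$. \qed
\end{corollary}

\section{Background}\label{sec:background}

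\subsection{Instanton homology in rank $N$}

Fix $N\ge2$ and put $\zeta=e^{2\pi i/N}$. All manifolds are oriented, and
Floer homology has complex coefficients. The material in this subsection
is from \cite{Kr,KM-knot} and \cite[sections 2.1 and 3.1]{DX}; our
conventions are those of \cite{DIS}.

Let $Y$ be a closed, connected $3$-manifold and $\gamma$ a $1$-cycle whose
intersection number with some surface is coprime to $N$. The instanton
homology $I(Y,\gamma)$ of the $U(N)$ bundle with $c_1$ dual to $\gamma$ is
finite-dimensional and relatively $\Z/4N$-graded. For $a\in H_k(Y)$ with
$k\le2$, and $2\le r\le N$, there is an operator $\mu_r(a)$ of degree
$2r-k$, coming from the class $c_r(\mathbb P)/a$ of the universal $PU(N)$
bundle. These operators commute in the graded sense, and up to isomorphism
the whole structure depends only on $\gamma$ mod $N$. We write
$\beta_r=\mu_r(\pt)$.

A cobordism $W$ with a relative $2$-cycle $w$, together with a polynomial
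$\Theta$ in the classes $\mu_r(a)$ for $a\in H_*(W)$, gives a map
$I(W,w,\Theta)$. These maps are functorial, and disjoint unions go to
tensor products. When $N$ is even, their signs depend on a homology
orientation of $W$. For $\sigma\in H_2(Y;\Z)$, the cylinder with the cycle
$[0,1]\times\gamma+\sigma$ defines an automorphism $\eps(\sigma)$ of degree
$-4\gamma\cdot\sigma$. Composing a cobordism map with $\eps(\sigma)$ adds
$\sigma$ to $w$.

A closed $4$-manifold $X$ with $b^+\ge2$ has invariants $D_{X,w}(\Theta)$,
which up to an overall sign depend only on $w$ mod $N$. The moduli space
of charge $\kappa$ has dimension
\begin{equation}\label{eq:dim}
   4N\kappa-\tfrac12(N^2-1)\bigl(\chi(X)+\operatorname{sign}(X)\bigr).
\end{equation}
If $(X,w)$ is obtained by gluing together the two ends of a cobordism $W$
from $(Y,\gamma)$ to itself, then
\begin{equation}\label{eq:trace}
   D_{X,w}(\Theta)=\pm\,\nu_N\str I(W,w,\Theta).
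\end{equation}
Here $\str$ is the supertrace and $\nu_N>0$ is a constant depending only
on $N$. The sign is independent of $\Theta$. For odd $N$, it reflects only
the choice of an absolute mod $2$ grading.

Let $I^\circ(Y,\gamma)$ be the generalized eigenspace of $\beta_2$ for the
eigenvalue $N$. It is relatively $\Z/4$-graded. For $d\in\Z$ and
$s=(s_2,\dots,s_N)\in\C^{N-1}$, we set
\[
  \chi_{d,s}(Y,\gamma,\sigma)
  =\str\Bigl(\eps(\sigma)^d\exp\sum_r s_r\mu_r(\sigma)\Bigm|
   I^\circ(Y,\gamma)\Bigr).
\]
In particular, $\chi_{0,s}$ is the sum of the exponentials
$e^{\lambda\cdot s}$, weighted by the Euler characteristics of the
generalized eigenspaces. In formulae for $\chi_{d,s}$, a sign $\pm$ is
always independent of $s$.

\subsection{A surface times a circle}\label{subsec:Vg}

Let $\Sigma_g$ be a closed surface of genus $g\ge1$, and put
$V_g=I(S^1\times\Sigma_g,S^1\times\pt)$ and $\eps=\eps(\Sigma_g)$. Let
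$\one\in V_g$ be the relative invariant of $D^2\times\Sigma_g$. Let $\A_g$
be the free graded-commutative algebra on the classes
$\alpha_r=\mu_r(\Sigma_g)$, $\beta_r$ and $\psi_r(a)=\mu_r(a)$, where
$2\le r\le N$ and $a$ runs over a basis of $H_1(\Sigma_g)$. Write
$\mathcal N_g$ for the moduli space of stable bundles on $\Sigma_g$ of rank
$N$ with fixed determinant of degree $1$. It is a closed manifold of
dimension $d_g=(N^2-1)(2g-2)$. We use the following facts. For the first
two, see \cite[section 3.2]{DX} and \cite[section 2]{DIS}; the third is
from \cite{AB}.

\begin{enumerate}
\item[(a)] The map $\A_g[\eps]/(\eps^N-1)\to V_g$ given by acting on $\one$
is onto. If $\cF_k$ is the image of the elements of degree at most $k$,
with $\eps$ counted as having degree $0$, then the associated graded ring
is $H^*(\mathcal N_g)[\eps]/(\eps^N-1)$.
\item[(b)] The pairing on $V_g$ defined by the cylinder is non-degenerate.
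\item[(c)] The map $\A_g\to H^*(\mathcal N_g)$ is injective in a range of
degrees which tends to infinity with $g$.
\end{enumerate}

The kernel in (a) is invariant under diffeomorphisms of $\Sigma_g$. By
Zariski density it is invariant under $\Sp(2g,\C)$, so this group acts on
$V_g$, fixing $\one$ and commuting with $\alpha_r$, $\beta_r$ and $\eps$.
A diffeomorphism fixing a neighborhood of the base point preserves $\one$
up to sign, so it acts, up to sign, through its image in $\Sp(2g,\Z)$. The
pairing is likewise invariant up to sign under $\Sp(2g,\Z)$. It is
therefore invariant under $\Sp(2g,\C)$, which has no non-trivial
characters.

\subsection{Tori and excision}

\begin{lemma}\label{lem:torus}
Suppose that $Y$ contains a torus $R$ with $\gamma\cdot R=1$. Then on
$I(Y,\gamma)$ we have $\mu_r(R)=0$ and $\beta_2^N=N^N$. On
$I^\circ(Y,\gamma)$, the operator $\eps(R)$ is $\pm1$, and each $\beta_r$
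is a scalar $b_r$ independent of $Y$. The space $V_1^\circ$ is
one-dimensional.
\end{lemma}

\begin{proof}
Removing $D^2\times R$ from $[0,1]\times Y$ gives a map
$V_1\otimes I(Y,\gamma)\to I(Y,\gamma)$, under which $\Theta\one$ acts as
$\Theta$. So it suffices to treat $V_1$, which by (a) is the semisimple
ring $\C[\eps]/(\eps^N-1)$.

The simultaneous eigenvalues of the $\mu_r(\sigma)$, for
$\sigma\in H_2(T^3)$, form a finite set of linear functions of $\sigma$.
This set is preserved by the level $N$ congruence subgroup of $SL(3,\Z)$,
so it is $\{0\}$. Thus $\mu_r(R)$ is nilpotent, and hence zero.

For degree reasons, $\beta_2=c\,\eps^{-1}$ for some $c\in\C$. To find $c$
we use Lemma~\ref{lem:moduli} and equation \eqref{eq:points} below, whose
proofs involve no Floer homology. They give $D_{T^4,w_0}(1)=\pm N^2$ and
$D_{T^4,w_1}(\beta_2)=\pm N^3$, with both signs positive if $N$ is odd.
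The cycles $w_0$ and $w_1$ differ by a copy of a torus $E$ which meets each
of them once. Cut $T^4$ along $S^1\times E$. By \eqref{eq:trace}, the ratio
of the two invariants is $\str(\eps\beta_2)/\str(1)=c$ on $V_1$. (No other
power of $\eps$ gives a non-zero supertrace.) So $c=\pm N$ and $c^N=N^N$.
The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:excision}
For $i=1,2$, let $R_i\subset Y_i$ be a torus meeting $\gamma_i$ once,
positively. Form $(Y,\gamma)$ by cutting along the two tori and regluing
crosswise. Then the excision cobordism induces an isomorphism
$I^\circ(Y_1,\gamma_1)\otimes I^\circ(Y_2,\gamma_2)\to I^\circ(Y,\gamma)$.
\end{lemma}

\begin{proof}
Floer's argument, as presented in \cite[Theorem 7.7]{KM-sutures}, applies.
The composite of the excision cobordism and its reverse, in either order,
contains a copy of $S^1\times R$. Replacing a collar of this by two copies
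of $D^2\times R$ gives a product cobordism. Since the point class can be
moved between boundary components, the maps on $I^\circ$ depend only on
the components in $V_1^\circ\otimes V_1^\circ$ of the relative invariants
of the collar and of its replacement. This space is a line. The first
component is non-zero by (b), and the second by (a). So both composites
are non-zero multiples of the identity.
\end{proof}

\subsection{Closures and torsion}\label{subsec:closures}

Let $b_1(Y)\ge2$, and let $\sigma\in H_2(Y;\Z)$ be primitive. Write
$\Delta_{Y,\sigma}\in\Z[t+t^{-1}]$ for the order of the first homology of
the infinite cyclic cover dual to $\sigma$. It is defined up to sign and
vanishes at $t=1$. The Laurent polynomial
\[
   \tau_{Y,\sigma}=\Delta_{Y,\sigma}/(t-2+t^{-1})
\]
is the Milnor torsion. Up to units $\pm t^k$, torsion is multiplicative
under gluing along tori on which the cohomology class is non-zero
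\cite{Tu}.

Let $M$ be a $3$-manifold bounded by $k$ tori, containing a surface
$\Sigma$ which meets each torus in one essential curve, and choose a
meridian dual to each of these curves. Let $F_k$ be a torus with $k$ holes.
As in \cite{KM-alexander}, form $Z=M\cup(F_k\times S^1)$ by gluing
$\partial F_k$ to $\partial\Sigma$ and $S^1$ to the meridians. Put
$\bar\Sigma=\Sigma\cup F_k$. Let $\gamma$ and $\gamma'$ be curves in $F_k$
meeting once, and let $R=\gamma'\times S^1$, oriented so that
$\gamma\cdot R=1$. For $p\ge1$, the class $\sigma_p=p\bar\Sigma+R$ has
$\gamma\cdot\sigma_p=1$, and Lemma~\ref{lem:torus} gives
\begin{equation}\label{eq:sigmap}
  \chi_{d,s}(Z,\gamma,\sigma_p)=\pm\chi_{pd,ps}(Z,\gamma,\bar\Sigma).
\end{equation}

We need two cases. In both, the piece $F_k\times S^1$ contributes
$(t^p-1)^k$ to the torsion. First, let $M$ be the complement of an oriented
$k$-component link $K$ in a homology sphere, and $\Sigma$ a Seifert
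surface. We define $\KHI^N(K)=I^\circ(Z,\gamma)$. The torsion of $M$ is
$\Delta_K/(t-1)$, so
\begin{equation}\label{eq:tau-link}
  \tau_{Z,\sigma_1}=\pm(t^{1/2}-t^{-1/2})^{k-1}\Delta_K(t).
\end{equation}
Second, let $M$ be a disjoint union of $k$ bundles over the circle with
fiber $F_1$, whose monodromies fix the boundary and have traces
$c_1,\dots,c_k\in\Z$. Let $\Sigma$ consist of one fiber of each. We write
$Z=Z(c_1,\dots,c_k)$, and we have
\begin{equation}\label{eq:tau-model}
  \tau_{Z,\sigma_p}=\pm\prod_{i=1}^k(c_i-t^p-t^{-p}).
\end{equation}
This includes $T^3$, for $k=0$, and $S^1\times\Sigma_{k+1}$, for trivial
monodromies.

\section{The product formula}\label{sec:product}

\subsection{Handle maps}

Let $a,b$ be the standard curves on the last handle of $\Sigma_{g+1}$. Let
$\iota:V_g\to V_{g+1}$ be the map induced by $S^1$ times the $1$-handle
cobordism with belt circle $b$. Let $\pi:V_{g+1}\to V_g$ be induced by
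$S^1$ times the $2$-handle cobordism with attaching circle $a$. The handles
cancel, so $\pi\iota=\pm1$.

Let $\delta_y\in\Sp(2g+2,\C)$ multiply $b$ by $y$ and $a$ by $y^{-1}$, and
fix $H_1(\Sigma_g)$. By (a), the weights of this action of $\C^*$ on
$V_{g+1}$ lie between $-(N-1)$ and $N-1$.

\begin{lemma}\label{lem:handle}
If $g$ is large enough, the image of $\iota$ is the subspace of weight
$N-1$, and
\[
   \iota\pi=\pm\lim_{y\to\infty}y^{-(N-1)}\delta_y .
\]
Both $\iota$ and $\pi$ are $\Sp(2g,\C)$-equivariant.
\end{lemma}

\begin{proof}
For small perturbations, moduli spaces of negative charge are empty.
Applying \eqref{eq:dim} to $S^2\times\Sigma_{g+1}$, we see that $\cF_k$ and
$\cF_{d_{g+1}-k-1}$ are orthogonal in $V_{g+1}$. Their dimensions are
complementary, by (a) and Poincar\'e duality, so each is the annihilator
of the other.

The pairing of $\iota(\one)$ with $\Theta\one$ counts instantons on a
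closed manifold of signature $0$ and Euler number $2-4g$. By
\eqref{eq:dim}, it vanishes if $\Theta$ has degree less than
$(N^2-1)(2g-1)=d_{g+1}-(N^2-1)$. Hence $\iota(\one)\in\cF_{N^2-1}$.

Since $b$ bounds in the cobordism, $\psi_r(b)\iota(\one)=0$ for all $r$. For
large $g$, facts (a) and (c) allow us to read these equations in
$\A_{g+1}[\eps]/(\eps^N-1)$. There they say that $\iota(\one)$ is divisible
by $\Pi=\psi_2(b)\cdots\psi_N(b)$. The degree of $\Pi$ is $N^2-1$, so
\[
   \iota(\one)=c(\eps)\,\Pi\,\one
\]
for some $c(\eps)\in\C[\eps]/(\eps^N-1)$. The map $\iota$ is injective and
$\A_g[\eps]$-linear, in the graded sense. So $c(\eps)$ is not a zero
divisor, and is therefore a unit. It follows that $\iota$ is equivariant,
with image $\Pi\,\A_g[\eps]\one$. This is the subspace of weight $N-1$.

Up to sign, $\pi$ is the transpose of the $1$-handle map with belt circle
$a$, whose image has weight $-(N-1)$. The pairing is invariant, so $\pi$
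vanishes on all weights other than $N-1$. On weight $N-1$ it is
$\pm\iota^{-1}$. The lemma follows.
\end{proof}

\subsection{Dependence on the Alexander polynomial}

Put $X=t+t^{-1}$ and $\cP=\C[X]$, and let $\cP_g$ be the subspace of
polynomials of degree at most $g$. We call a function on $\cP$ polynomial
if it is so on each $\cP_g$.

\begin{proposition}\label{prop:universal}
There are homogeneous polynomial functions $\Psi_{d,s}:\cP\to\C$ of degree
$N-1$ such that
\[
   \chi_{d,s}(Y,\gamma,\sigma)=\pm\Psi_{d,s}(\Delta_{Y,\sigma})
\]
whenever $b_1(Y)\ge2$ and $\gamma\cdot\sigma=1$. They depend on $d$ only
mod $N$. For fixed $f\in\cP$, the function $s\mapsto\Psi_{d,s}(f)$ is a
finite linear combination of exponentials $e^{\lambda\cdot s}$.
\end{proposition}

\begin{proof}
Put $\Omega=\eps^d\exp\sum s_r\alpha_r$, and consider the class function
$\phi\mapsto\str(\Omega\phi\mid V_g^\circ)$ on $\Sp(2g,\C)$. Let
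$y_i^{\pm1}$ be the eigenvalues of $\phi$. By the bound on the weights, the
function is a symmetric polynomial in the $y_i+y_i^{-1}$, of degree at most
$N-1$ in each. It is therefore a polynomial of total degree at most $N-1$
in their elementary symmetric functions. So it equals
$\Psi^g(\Delta_\phi)$, where
\[
  \Delta_\phi=t^{-g}\det(t-\phi)=\prod_i(X-y_i-y_i^{-1})
\]
and $\Psi^g$ is a uniquely determined homogeneous polynomial of degree
$N-1$ on $\cP_g$. Splitting $V_g^\circ$ into generalized eigenspaces shows
that $\Psi^g$ depends on $d$ and $s$ in the stated way.

As $y\to\infty$, we have
$y^{-1}\Delta_{\phi\delta_y}\to-\Delta_\phi$ in $\cP_{g+1}$. By
Lemma~\ref{lem:handle}, the restriction of $\Psi^{g+1}$ to $\cP_g$ is thus
$\pm\Psi^g$ for large $g$, with a sign independent of $d$ and $s$. After
adjusting these signs, we obtain one function $\Psi_{d,s}$ on $\cP$.

Represent $\sigma$ by a connected, non-separating surface $\Sigma$ of large
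genus $g$, and arrange that $\gamma$ meets it once. Let $Y'$ be the
cobordism obtained by cutting along $\Sigma$. The manifold $S^1\times Y$ has
$b^+=b_1(Y)\ge2$. Give it the cycle $S^1\times\gamma+d\Sigma$, and apply
\eqref{eq:trace} twice, cutting first along $Y$ and then along
$S^1\times\Sigma$. One polynomial in $\beta_2$ gives the projections onto
both $I^\circ(Y,\gamma)$ and $V_g^\circ$, so
\[
  \chi_{d,s}(Y,\gamma,\sigma)
  =\pm\str\bigl(\Omega\,I(S^1\times Y')\mid V_g^\circ\bigr).
\]

Decompose $Y'$ into $k$ one-handles with belt circles $b_i$, a
diffeomorphism $\phi$ of $\Sigma_{g+k}$, and $k$ two-handles attached along
the dual curves $a_i$. The cycle $\gamma$ is homologous to the arc of base
points plus a $1$-cycle $c$ on $\Sigma_{g+k}$. The cylinder carrying the
extra cycle $S^1\times c$ acts on $V_{g+k}$ as a module map. It fixes $\one$
up to sign, because $S^1\times c$ bounds in $D^2\times\Sigma_{g+k}$, so it
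acts as $\pm1$. Thus $I(S^1\times Y')=\pm\pi^k\phi\,\iota^k$.

Now let $\delta_y$ act on all $k$ new handles at once. Applying
Lemma~\ref{lem:handle} $k$ times gives
$\iota^k\pi^k=\pm\lim y^{-k(N-1)}\delta_y$. Hence
\[
  \chi_{d,s}(Y,\gamma,\sigma)
  =\pm\str\bigl(\Omega\phi\,\iota^k\pi^k\mid V_{g+k}^\circ\bigr)
  =\pm\Psi_{d,s}\Bigl(\lim_{y\to\infty}y^{-k}\Delta_{\phi\delta_y}\Bigr).
\]
Up to a unit, the limit is the determinant with columns $a_i$, $\phi b_i$
and $te-\phi e$, where $e$ runs over a basis of $H_1(\Sigma_g)$. Since
$H_1(Y')=H_1(\Sigma_{g+k})/\langle a_i,\phi b_i\rangle$, the
Mayer--Vietoris sequence shows that these columns present the first
homology of the infinite cyclic cover. So the limit is
$\pm\Delta_{Y,\sigma}$.
\end{proof}

\subsection{Factorization}

\begin{proposition}\label{prop:product}
There are $N$-th roots of unity $\omega_1,\dots,\omega_{N-1}$ and vectors
$\lambda'_1,\dots,\lambda'_{N-1}$ in $\C^{N-1}$ such that
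\[
  \chi_{d,s}(Y,\gamma,\sigma)
  =\pm\prod_{j=1}^{N-1}
     \tau_{Y,\sigma}\bigl(\omega_j^d\,e^{\lambda'_j\cdot s}\bigr)
\]
whenever $b_1(Y)\ge2$ and $\gamma\cdot\sigma=1$.
\end{proposition}

\begin{proof}
Put $\Phi_{d,s}(f)=\pm\Psi_{d,s}((X-2)f)$, so that
$\chi_{d,s}=\pm\Phi_{d,s}(\tau_{Y,\sigma})$. By Lemma~\ref{lem:torus}
applied to $T^3$, we can choose the sign, independently of $s$, so that
$\Phi_{d,s}(1)=1$. By homogeneity, $\Phi_{d,s}(c-X)$ is then a monic
polynomial in $c$ of degree $N-1$. Let $X_j=X_j(d,s)$ be its roots.

Excision along the tori $R$ turns
$Z(c_1,\dots,c_{k-1})\amalg Z(c_k)$ into $Z(c_1,\dots,c_k)$, and the
surfaces $\bar\Sigma$ at the two ends of the cobordism are homologous.
Lemma~\ref{lem:excision}, with \eqref{eq:sigmap} and \eqref{eq:tau-model}
for $p=1$, therefore gives
\[
   \Phi_{d,s}\Bigl(\prod_i(c_i-X)\Bigr)^2=\prod_i\Phi_{d,s}(c_i-X)^2
\]
for all integers $c_i$, and hence for all complex $c_i$. By homogeneity and
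continuity, $\Phi_{d,s}(f)^2=\prod_jf(X_j)^2$ on $\cP_k$. Two polynomial
functions with the same square agree up to sign, and these two agree at
$f=1$. So
\begin{equation}\label{eq:norm}
   \Phi_{d,s}(f)=\prod_j f\bigl(X_j(d,s)\bigr)\qquad(f\in\C[X]).
\end{equation}

Choose $t_j(s)$ with $t_j+t_j^{-1}=X_j(1,s)$. Apply \eqref{eq:sigmap} and
\eqref{eq:tau-model} to $Z(c)$, with $d=1$ and any $p\ge1$. We obtain
\begin{equation}\label{eq:powers}
  \prod_j\bigl(c-t_j(s)^p-t_j(s)^{-p}\bigr)=\prod_j\bigl(c-X_j(p,ps)\bigr),
\end{equation}
at first up to sign and for integer $c$, and then identically because both
sides are monic. Compare the coefficients of $c^{N-2}$. By
Proposition~\ref{prop:universal} and Fourier expansion on $\Z/N$, there are
complex numbers $n_{\omega,\lambda}$, independent of $p$ and $s$ and almost
all zero, such that
\[
  \sum_j\bigl(t_j(s)^p+t_j(s)^{-p}\bigr)
  =\sum_{\omega^N=1}\sum_\lambda
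    n_{\omega,\lambda}\,(\omega e^{\lambda\cdot s})^p\qquad(p\ge1).
\]
For generic $s$, distinct pairs $(\omega,\pm\lambda)$ in this sum give
distinct numbers $\omega e^{\pm\lambda\cdot s}$. Distinct geometric
sequences are linearly independent, so $n_{\omega,\lambda}$ is the
multiplicity of $\omega e^{\lambda\cdot s}$ among the $2N-2$ numbers
$t_j(s)^{\pm1}$. The pairs $(\omega,\lambda)$, with these multiplicities,
can thus be listed as $(\omega_j,\lambda'_j)$ and
$(\omega_j^{-1},-\lambda'_j)$. Power sums determine a multiset, so we may
take $t_j(s)=\omega_je^{\lambda'_j\cdot s}$ for every $s$. Equation
\eqref{eq:powers} now gives the $X_j(d,s)$ for all $d$, and \eqref{eq:norm}
is the required formula.
\end{proof}

\section{The eigenvalues}\label{sec:eigenvalues}

\subsection{Instantons of small charge}

Let $E$ be an elliptic curve, $\Sigma$ a complex curve of genus $g\ge0$,
and $S=E\times\Sigma$. Let $H$ denote the pull-back of a line bundle of
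degree $N$ on $E$, and also its first Chern class. Then
\[
  H^2=K_S^2=c_2(S)=0,\qquad H\cdot[E]=N,\qquad H\cdot K_S=N(2g-2).
\]
Let $S^{[n]}$ be the Hilbert scheme of $n$ points. Let $\cJ$ be the
universal ideal sheaf on $S^{[n]}\times S$, tensored with $H$. Its
push-forward along $E$ is a $K$-theory class $\cV$ of rank $N$ on
$S^{[n]}\times\Sigma$. We write $\bar\cV$ for the formal twist of $\cV$
whose Chern roots are shifted by $-c_1(\cV)/N$. Substituting
$c_r(\bar\cV)$ for $c_r(\mathbb P)$ turns $\Theta\in\A_g$ into a class
$\Theta(\bar\cV)\in H^*(S^{[n]})$.

\begin{lemma}\label{lem:moduli}
Let $g\ge1$, $0\le n<N$ and $w_n=-[\Sigma]-n[E]$. For $\Theta\in\A_g$ of
degree $4n$,
\[
   D_{S,w_n}(\Theta)=\pm N^{2g}\int_{S^{[n]}}\Theta(\bar\cV).
\]
The sign is independent of $\Theta$, and is positive if $N$ is odd.
\end{lemma}

\begin{proof}
Consider torsion-free sheaves of rank $N$ with $c_1=w_n$ and $c_2=n$. By
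Bridgeland \cite[Theorem 1.1 and section 7.1]{Br}, there is a polarization
for which slope semistability, slope stability and stability on the general
fiber $E$ are equivalent. Moreover the moduli space $\mathcal M$ is an
irreducible, smooth projective variety of dimension $2n+g+1$, and the
trace-free obstruction spaces vanish.

We make his description of $\mathcal M$ explicit. Let $\FM$ be the
Fourier--Mukai transform along $E$. For an ideal $\cI$ of colength $n$ and
$L=L_E\boxtimes L_\Sigma\in\operatorname{Pic}^0(S)$, the map
\[
   \FM(H\otimes L)\to\FM\bigl((\cO/\cI)\otimes H\otimes L\bigr)
\]
is onto, because the sections of a line bundle of degree $N$ on $E$ surject
onto any subscheme of length less than $N$. The source is a bundle which is
stable of rank $N$ and degree $-1$ on each fiber. The target is an iterated
extension of $n$ line bundles of degree $0$ on fibers. So the kernel
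$\FM(\cI\otimes H\otimes L)$ is locally free and belongs to $\mathcal M$.
Since $\FM$ is an equivalence, the resulting morphism
$S^{[n]}\times\operatorname{Pic}^0(S)\to\mathcal M$ is injective. The two
varieties are smooth, projective and of equal dimension, so it is an
isomorphism.

The determinant of the kernel is
$\det\FM(H\otimes L_E)\boxtimes L_\Sigma^N(-D)$, where $D$ is the image in
$\Sigma$ of the $0$-cycle of $\cI$. Fixing the determinant fixes $L_E$,
since a stable bundle on $E$ is determined by its rank and determinant, and
it leaves $N^{2g}$ choices for $L_\Sigma$. By Donaldson's theorem
\cite{Do-stable}, the instanton moduli space is thus an $N^{2g}$-fold
covering of $S^{[n]}$. It is regular, and there is no bubbling because the
charge is $n/N<1$. Along $\{0\}\times\Sigma$, the universal bundle is $\cV$
twisted by a line bundle. For odd $N$, the standard orientation is the
complex one \cite[Proposition 17]{Kr}.
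\end{proof}

\subsection{Integrals over the Hilbert scheme}

For a polynomial $f=\sum f_kx^k$ and a $K$-theory class $\mathcal W$, write
$\tr f(\mathcal W)=\sum k!\,f_k\ch_k(\mathcal W)$. By
Grothendieck--Riemann--Roch, $\tr F'(\cV)=\int_E\tr F(\cJ)$. Put
\[
  C(x)=\sum_{k\ge0}(-1)^kc_k(\cJ)\,x^{1-k}=x-H+O(x^{-1}).
\]
Then $\tr F(\cJ)=[x^{-1}]\,F\,\partial_x\log C$, where square brackets
extract a coefficient of the expansion at infinity.

The nested Hilbert scheme $T$ of pairs $\cI'\subset\cI$, of colengths $n+1$
and $n$, is smooth of dimension $2n+2$. It has maps $p_-$ and $p_+$ to
$S^{[n]}\times S$ and $S^{[n+1]}\times S$, and a line bundle
$\mathcal L=(\cI/\cI')\otimes H$, with first Chern class $l$. The map $p_-$
identifies $T$ with the projectivization of $\cJ$, with
$\cO(1)=\mathcal L$. The map $p_+$ identifies it with the projectivization
of $\mathcal Ext^1(\cJ,\cO)$, with
$\cO(1)=\mathcal L^{-1}\otimes K_S^{-1}$. (See \cite{EGL,MN}.) A two-term
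locally free resolution of $\cJ$ exhibits each projectivization as the zero
locus of a regular section on a projective bundle. So for any polynomial
$\varphi$,
\begin{equation}\label{eq:push}
  p_{-*}\varphi(l)=[x^{-1}]\,\frac{\varphi(x)}{C(x)},\qquad
  p_{+*}\varphi(l)=[x^{-1}]\,\varphi(x)\,C(x+K_S).
\end{equation}
If $\Gamma\subset T\times S$ is the graph of the map $T\to S$, the two
universal sheaves are related by
\begin{equation}\label{eq:difference}
   \ch\cJ'=\ch\cJ-e^{\,l+K_S/2}\,[\Gamma].
\end{equation}

\begin{lemma}\label{lem:poly}
For fixed $n$ and fixed polynomials $f_i$, the integral over $S^{[n]}$ of
$\prod_i\int_\Sigma\tr f_i(\bar\cV)$ is a polynomial function of $g\ge0$.
\end{lemma}

\begin{proof}
This is the recursion of \cite{EGL}. The number in question is the integral
over some $S^{[n]}\times S^k$ of a universal polynomial in the pull-backs of
$\ch\cJ$, $H$, $K_S$ and the diagonal classes of $E$ and $\Sigma$. Pull such
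an integrand back to the nested Hilbert scheme, which has degree $n$ over
$S^{[n]}$, apply \eqref{eq:difference}, and push forward by $p_-$. The result
is an integral of the same type over $S^{[n-1]}\times S^{k+1}$. When $n=0$,
each monomial integrates to a constant times a power of $2g-2$.
\end{proof}

To state the main calculation, let $h(x)$ be a polynomial whose
coefficients are formal variables. Everything below is a power series in
these variables. Given $u$ and $v$, introduce $z$ by
\[
   x=v+z+z^*,\qquad z^*=u/z,\qquad \rho=z-z^*,
\]
with $z\sim x$ at infinity. Note that $dx/\rho=dz/z$. The involution $*$
exchanges $z$ and $z^*$ and fixes $x$. An invariant Laurent polynomial in $z$
is a polynomial in $x$, and an anti-invariant one is divisible by $\rho$.
Write
\[
   h(x)=h_0+h_+(z)+h_+(z^*),\qquad h_+(z)=\sum_{k\ge1}h_kz^k,
\]
where the $h_k$ are functions of $u$ and $v$. Define
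\[
  \ell=h_+(z)-h_+(z^*),\qquad
  M=\frac{ze^{\ell/2}-z^*e^{-\ell/2}}{z-z^*},\qquad m=\log M.
\]
The coefficients of the series $m$ are polynomials in $x$, so it has a
similar decomposition $m=m_0+m_+(z)+m_+(z^*)$. Given parameters $a$ and
$q\ne0$, we determine $u$ and $v$ by
\begin{equation}\label{eq:uv}
    q=-ue^{h_0},\qquad a=v+uh_1 .
\end{equation}
With $k_i=[z^i]\,h'(x)$, differentiation gives
\begin{equation}\label{eq:jacobian}
  \frac{\partial(a,\log q)}{\partial(v,\log u)}
  =\begin{pmatrix}1+uk_1&uk_0\\ k_0&1+uk_1\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:hilbert}
Let $f'=h$, and let $G$ be another polynomial with formal coefficients.
Then, with $a=0$,
\[
  \sum_{n\ge0}q^n\int_{S^{[n]}}
   \exp\Bigl(\int_\Sigma\tr f(\cV)+\tr G(\cV_\pt)\Bigr)
  =\exp\Bigl(N(2g-2)\,m_0+N\,[z^0]\,G(x)\Bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an equation for $C$.} Call the left side $\mathcal Z$. Its
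exponent is $\int_S\tr F(\cJ)$, where $F'=f+[E]\,G$. Put
$\tilde h=F''=h+[E]\,G'$. For a polynomial $\Theta$ in the Chern classes of
$\cJ$, with coefficients in $H^{\mathrm{even}}(S)$, define
\[
  \langle\Theta\rangle
  =\sum_nq^n\int_{S^{[n]}}\Theta\,\exp\int_S\tr F(\cJ),
\]
a series with coefficients in $H^*(S)$. By \eqref{eq:difference}, the two
pull-backs of the exponent to $T$ differ by $-\tilde h(l+K_S/2)$. Also
$p_+^*\Theta=p_-^*\Theta$, because the restriction of $[\Gamma]$ to $\Gamma$
is $c_2(S)=0$. Multiply $p_+^*\bigl(\Theta\exp\int_S\tr F(\cJ)\bigr)$ by an
arbitrary power of $l+K_S/2$, and push it forward to $S$ in the two ways
given by \eqref{eq:push}. We find that $\langle\Theta\,Q(x)\rangle$ contains
no negative powers of $x$, where
\[
   Q(x)=C(x+\hbar/2)-\frac{q\,e^{-\tilde h(x)}}{C(x-\hbar/2)},
   \qquad \hbar=K_S .
\]

Regard the vanishing of the negative part of $Q$ as a system of equations
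for an unknown series $C=x-a+O(x^{-1})$, with $\hbar^2=0$. When
$\tilde h=0$, the $k$-th equation expresses $[x^{-k}]C$ as a polynomial in
the preceding coefficients. So, order by order in $\tilde h$, there is a
unique solution $\hat C$, and the equations generate the same ideal as the
coefficients of $C-\hat C$. The functional $\langle\cdot\rangle$ kills this
ideal. Therefore
\begin{equation}\label{eq:factor}
   \langle\Theta\rangle=\mathcal Z\cdot\Theta(\hat C)\big|_{a=H,\ \hbar=K_S}.
\end{equation}

\emph{Step 2: the solution.} It suffices to solve the system with $h$ in
place of $\tilde h$, since the coefficients of $h$ are arbitrary. We claim
that
\[
  \hat C=C_0\,(1-\hbar\,\partial_xB),\qquad
  C_0=z\,e^{-h_+(z^*)},\qquad
  B=\tfrac12\log(1-z^*/z)+m_+(z^*).
\]
By \eqref{eq:uv}, this series is $x-a+O(x^{-1})$, and $C_0C_0^*=-qe^{-h}$.
With $\Lambda=\partial_x\log C_0$, we get $Q=C_0+C_0^*+\hbar W$, where
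\[
   W=\tfrac12(C_0+C_0^*)\Lambda-(C_0-C_0^*)\,\partial_xB .
\]
The coefficients of $C_0+C_0^*$ are invariant Laurent polynomials, and so
are polynomials in $x$. Put $t=C_0/C_0^*=(z/z^*)e^\ell$, so that
\begin{equation}\label{eq:rhoM}
   (\rho M)^2=u\,(t-2+t^{-1}).
\end{equation}
Then
\[
  \partial_xB+(\partial_xB)^*=\partial_x\log(\rho M)
  =\frac12\,\frac{t+1}{t-1}\,(\Lambda-\Lambda^*),
\]
which says that $W=W^*$. Since $\partial_x=(z/\rho)\partial_z$, the
coefficients of $\rho\Lambda$ and $\rho^2\partial_xB$ are Laurent polynomials
in $z$, as are those of $(C_0-C_0^*)/\rho$. So the coefficients of $\rho W$
are anti-invariant Laurent polynomials, and those of $W$ are polynomials in
$x$. This proves the claim.

\emph{Step 3: a conservation law.} Put $\delta=q\partial_q$, and take
derivatives in $a$ and $q$ at fixed $x$. Any such derivative satisfies
$\partial z=-(z\,\partial v+\partial u)/\rho$. Together with
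$C_0C_0^*=-qe^{-h}$, this shows that $\rho\,\partial_a\log C_0$ and
$\rho\,(\delta\log C_0-\frac12)$ have invariant Laurent polynomials as
coefficients. They are then determined by the expansion
$\log C_0=\log x-a/x+O(x^{-2})$, and we find
\begin{equation}\label{eq:dC}
  \partial_a\log C_0=-\frac1\rho,\qquad
  \delta\log C_0=\frac12-\frac{z+z^*}{2\rho}.
\end{equation}
Hence the derivation $\cD=\delta-\frac12(z+z^*)\partial_a$ kills $t$.
Inverting \eqref{eq:jacobian} gives $\delta v=u_a$ and $\delta u=uv_a$, where
the subscript denotes $\partial_a$. It follows that
\[
   \cD z=\tfrac12(zv_a-u_a),\qquad \cD z^*=\tfrac12(z^*v_a-u_a).
\]
Applying $\cD$ to \eqref{eq:rhoM} gives $\cD m=-(z+z^*)u_a/4u$, whose
constant term in $z$ is zero. On the other hand, the constant term of
$\cD m_0$ is $\delta m_0$, while $\cD(m_+(z))$ and $\cD(m_+(z^*))$ each have
constant term $-\frac12\partial_a(um_1)$. Thus
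\begin{equation}\label{eq:conservation}
   \delta m_0=\partial_a(um_1).
\end{equation}

\emph{Step 4: integration.} By \eqref{eq:factor} and \eqref{eq:dC}, the
derivative of $\log\mathcal Z$ in the direction of a polynomial $\dot G$ is
\[
  -N\,[x^{-1}]\,\dot G\,\partial_a\log C_0
  =N\,[x^{-1}]\,\dot G/\rho=N\,[z^0]\,\dot G .
\]
Here we used $[E]^2=[E]\cdot K_S=0$. So we may assume that $G=0$. Since
$n=\int_S[x^{-2}]\log C$ and $B=um_1x^{-1}+O(x^{-2})$, equations
\eqref{eq:factor} and \eqref{eq:conservation} give
\[
  \delta\log\mathcal Z
  =N(2g-2)\,\partial_a\partial_\hbar\,[x^{-2}]\log\hat C
  =N(2g-2)\,\partial_a(um_1)=N(2g-2)\,\delta m_0 .
\]
The coefficients of $\log\mathcal Z$ and of $m_0$ are polynomials in $q$.
Both vanish at $q=0$, the latter because $M=1$ when $z=z^*=0$. The
proposition follows.
\end{proof}

Take $h=0$ and $q=1$, so that $u=-1$ and $v=0$. Then
$\sum_n\int_{S^{[n]}}$ is a ring homomorphism on polynomials in the Chern
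classes of $\cV_\pt$. It sends $c_1$ to $0$ and $\ch_2$ to $-N$. In
particular,
\begin{equation}\label{eq:points}
  \sum_n\int_{S^{[n]}}\tr G(\bar\cV_\pt)=N\,[z^0]\,G(z-z^{-1}),\qquad
  \int_{S^{[n]}}c_2(\bar\cV_\pt)^n=N^n .
\end{equation}

\subsection{Removing the determinant}

We now pass from $\cV$ to $\bar\cV$. Let $h$ be a combination of
$x,x^2,\dots,x^{N-1}$, and give the coefficient of $x^k$ weight $k$. We use
$\equiv$ for equality of all terms of weight less than $2N$. With $u=-1$ and
$v=0$, put
\[
  \theta_j=\pi j/N,\qquad z_j=ie^{i\theta_j},\qquad z_j^*=ie^{-i\theta_j},
  \qquad \ell_j(h)=h_+(z_j)-h_+(z_j^*).
\]

\begin{proposition}\label{prop:genus0}
For $g=0$ and $f'=h$,
\[
  \sum_n\int_{S^{[n]}}\exp\int_\Sigma\tr f(\bar\cV)\ \equiv\
  \prod_{j=1}^{N-1}
  \left(\frac{\sinh(i\theta_j+\ell_j(h)/2)}{\sinh(i\theta_j)}\right)^{-2}.
\]
\end{proposition}

\begin{proof}
Since $H^1(\Sigma)=0$, we have $c_1(\cV)=N\mathsf v-n[\pt]$, where
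$\mathsf v=c_1(\cV_\pt)/N$. Write $f_\xi(x)=f(x-\xi)$. Then
\[
  \int_\Sigma\tr f(\bar\cV)=\int_\Sigma\tr f_{\mathsf v}(\cV)+n\mathsf k,
  \qquad \mathsf k=\tfrac1N\tr h(\bar\cV_\pt).
\]
By Taylor's formula, the integrand in the proposition is
\[
  \sum_{i,j\ge0}\frac{\mathsf v^i\mathsf k^j}{i!\,j!}\,
  \partial_\xi^i\partial_\eta^j
  \exp\Bigl(\int_\Sigma\tr f_\xi(\cV)+n\eta\Bigr)\Big|_{\xi=\eta=0}.
\]
Let $(u,v)$ solve \eqref{eq:uv} for $h$, with $(a,q)=(-\xi,e^\eta)$. Then
$(u,v+\xi)$ solves it for $h(x-\xi)$ with $(a,q)=(0,e^\eta)$, and the two
solutions have the same $m_0$. Proposition~\ref{prop:hilbert} replaces the
point classes $(\mathsf v,\mathsf k)$ by
\[
   \varphi=(\varphi_1,\varphi_2)=\bigl(v+\xi,\ h_0|_{v=0}\bigr).
\]
These series vanish when $h=0$. So the Lagrange--Good formula \cite{Go}
applies, and our sum is
\[
  \sum_{i,j}\frac{1}{i!\,j!}\,\partial_\xi^i\partial_\eta^j
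  \bigl(\varphi_1^i\varphi_2^j\,e^{-2Nm_0}\bigr)\Big|_{\xi=\eta=0}
  =\frac{e^{-2Nm_0}}{\det(1-d\varphi)}\bigg|_{(\xi,\eta)=\varphi(\xi,\eta)}.
\]
By \eqref{eq:uv},
\[
   (\xi,\eta)-\varphi=\bigl(-v,\ \log(-u)+h_0-h_0|_{v=0}\bigr).
\]
The fixed point is therefore $v=0$, $u=-1$. There the Jacobian of this
expression with respect to $(v,\log u)$ is $-1$, and that of $(\xi,\eta)$ is
$-J$, where $J=(1+uk_1)^2-uk_0^2$ is the determinant of
\eqref{eq:jacobian}. So the sum is $Je^{-2Nm_0}$.

At the two points where $z=z^*$, we have
$M=1+z\,\partial_zh_+=1+k_0z+k_1u$. The second equality comes from taking
the positive powers of $z$ in $z\,\partial_zh=(z-u/z)h'$. Hence
$J=M(z_0)M(z_N)$. The part of $m$ of weight $k$ is a Laurent polynomial in
$z$ with exponents between $-k$ and $k$. Averaging over the $2N$ points
$z_j$, and using $m=m^*$, we get
\[
   2Nm_0\equiv m(z_0)+m(z_N)+2\sum_{j=1}^{N-1}m(z_j).
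\]
Thus $Je^{-2Nm_0}\equiv\prod_{j=1}^{N-1}M(z_j)^{-2}$, which is the stated
product.
\end{proof}

\subsection{Proof of the main theorem}

Let $g\ge1$, and let $Z=S^1\times\Sigma$, with $\gamma$, $\gamma'$ and $R$ as
in section~\ref{subsec:closures}. For $\Theta\in\A_g$, put
$\mathcal T(\Theta)=\str(\eps(\Sigma)^{-1}\Theta\mid I^\circ(Z,\gamma))$.

\begin{lemma}\label{lem:compare}
We have $\mathcal T(1)\ne0$, and for every $\Theta$ of degree less than $4N$,
\[
   \mathcal T(\Theta)/\mathcal T(1)=\sum_n\int_{S^{[n]}}\Theta(\bar\cV).
\]
\end{lemma}

\begin{proof}
Unless $\Theta$ has degree $4n$ for some $n$, both $\mathcal T(\Theta)$ and
the integrals vanish. So suppose it has degree $4n$, with $0\le n<N$.

Let $\phi$ be a diffeomorphism of $S$ acting unipotently on homology. Then
$D_{S,w}(\phi_*^k\Theta)$ is a polynomial in $k$. It equals
$\pm D_{S,w}(\Theta)$ for the infinitely many $k$ such that $\phi^k$ fixes $w$
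mod $N$, so it is constant. It follows that $D_{S,\phi_*w}=\pm D_{S,w}$.

Write $S=S^1\times Z$. Apply this observation to the shear that rotates the
first circle once on crossing $\gamma$, and then to the shear that rotates
the second circle $n$ times on crossing $\gamma'$. With suitable directions
of rotation, these carry $w_n$ to $S^1\times\gamma-\Sigma\pm nR$. So
\eqref{eq:trace} gives
\[
  D_{S,w_n}(\Theta)
  =\pm\nu_N\str\bigl(\eps(R)^{\pm n}\eps(\Sigma)^{-1}\Theta\mid I(Z,\gamma)\bigr).
\]
For $\Theta=\beta_2^n$ this is non-zero, by Lemma~\ref{lem:moduli} and
\eqref{eq:points}. So the operator on the right has degree $0$ mod $4N$. It
therefore commutes with the automorphism that multiplies degree $k$ by
$e^{2\pi ik/4N}$. This automorphism cyclically permutes the $N$ eigenspaces
of $\beta_2$, which therefore contribute equally to the supertrace. Since
$\eps(R)=\pm1$ on $I^\circ$, we conclude that
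\[
   \mathcal T(\Theta)=c_n\int_{S^{[n]}}\Theta(\bar\cV)
\]
with $c_n\ne0$ independent of $\Theta$. Taking $\Theta=\beta_2^n$ shows that
$c_n=\mathcal T(1)$.
\end{proof}

The lemma and \eqref{eq:points} determine the scalars $b_r$ of
Lemma~\ref{lem:torus}. Keep $u=-1$ and $v=0$, and consider the monic
polynomial $P(x)=z^N+(z^*)^N$. With $x_j=2i\cos\theta_j$, we have
\begin{equation}\label{eq:cheb}
  \frac{P'}{N}=\prod_{j=1}^{N-1}(x-x_j),\qquad
  \frac{P'}{NP}=\frac1\rho\bigl(1+O(x^{-2N})\bigr).
\end{equation}
If $\deg G\le N$, the sum of $G$ over the roots of $P$ is thus $N[z^0]G$.
Comparing with \eqref{eq:points}, we see that
$P=x^N+\sum_{r\ge2}(-1)^rb_rx^{N-r}$.

Let $\mu_h\in\A_g$ be the slant product of $\tr f(\mathbb P)$ with
$[\Sigma]$, where $f'=h$. On $I^\circ(Z,\gamma)$ it acts as
$\sum_rs_r(h)\alpha_r$ plus terms quadratic in the $\psi$ classes. Here
$s_r(h)$ is the value of $\partial\tr f/\partial c_r$ at $(b_2,\dots,b_N)$.
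The quadratic terms are nilpotent and commute with the other operators, so
they do not affect supertraces. The linear map $h\mapsto s(h)$ is
triangular with non-zero diagonal, so it is invertible.

We claim that
\begin{equation}\label{eq:ell-lambda}
   \lambda_j\cdot s(h)=\ell_j(h).
\end{equation}
Indeed, the left side is the derivative of
$[x^{-1}]\,f\,\partial_x\log P$ in the direction
\[
  \dot P=\sum_r(-1)^r\lambda_{j,r}x^{N-r}
  =-(z_j-z_j^*)\,\frac{P'}{N(x-x_j)},
\]
where we used \eqref{eq:lambda} and $z_j-z_j^*=-2\sin\theta_j$. By
\eqref{eq:cheb}, this derivative is
\[
  -[x^{-1}]\,\frac{h\dot P}{P}
  =[z^0]\,\frac{(z_j-z_j^*)\,h}{x-x_j}
  =[z^0]\Bigl(h\sum_{k\ge1}\bigl(z_j^k-(z_j^*)^k\bigr)z^{-k}\Bigr)=\ell_j(h).
\]
In particular, $\ell_1,\dots,\ell_{N-1}$ are linearly independent.

\begin{theorem}\label{thm:closed}
Let $Y$ be a closed, connected $3$-manifold with $b_1(Y)\ge2$, and suppose
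that $\gamma\cdot\sigma=1$. Then
\[
  \chi_{d,s}(Y,\gamma,\sigma)
  =\pm\prod_{j=1}^{N-1}
    \tau_{Y,\sigma}\bigl(\zeta^{-jd}e^{\lambda_j\cdot s}\bigr).
\]
\end{theorem}

\begin{proof}
We must identify the pairs $(\omega_j,\lambda'_j)$ of
Proposition~\ref{prop:product}. We are free to reorder them, and to replace
any of them by $(\omega_j^{-1},-\lambda_j')$. Put
$L_j(h)=\lambda'_j\cdot s(h)$. By that proposition, with \eqref{eq:sigmap}
and \eqref{eq:tau-model},
\[
  \mathcal T(e^{\mu_h})
  =\pm\prod_j\bigl(\omega_j^{-1}e^{L_j(h)}-2+\omega_je^{-L_j(h)}\bigr)^{g-1}.
\]
Since $\mathcal T(1)\ne0$ for $g=2$, no $\omega_j$ is $1$. Write
$\omega_j^{-1}=e^{2i\vartheta_j}$ with $0<\vartheta_j<\pi$.
Lemma~\ref{lem:compare} gives
\[
  \prod_j\left(\frac{\sinh(i\vartheta_j+L_j(h)/2)}{\sinh(i\vartheta_j)}
  \right)^{2g-2}
  \equiv\sum_n\int_{S^{[n]}}\exp\int_\Sigma\tr f(\bar\cV)
\]
for all $g\ge1$. By Lemma~\ref{lem:poly}, each coefficient on either side is
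a polynomial in $g$, so the identity also holds for $g=0$.
Proposition~\ref{prop:genus0} then gives
\begin{equation}\label{eq:logs}
  \sum_j\log\frac{\sinh(i\vartheta_j+L_j(h)/2)}{\sinh(i\vartheta_j)}
  \equiv
  \sum_j\log\frac{\sinh(i\theta_j+\ell_j(h)/2)}{\sinh(i\theta_j)}.
\end{equation}

Consider the linear forms $A_j=L_j/\sin\vartheta_j$ and
$a_j=\ell_j/\sin\theta_j$. Every quadratic monomial in the coefficients of
$h$ has weight at most $2N-2$. Every cubic monomial containing the
coefficient of $x$ has weight at most $2N-1$. So in \eqref{eq:logs} we may
equate the quadratic parts, and also the derivatives of the cubic parts in
the direction of the polynomial $x$. This gives two identities of quadratic
forms,
\[
  \sum_jA_j^2=\sum_ja_j^2,\qquad
  \sum_jA_j(x)\cos\vartheta_j\,A_j^2=\sum_ja_j(x)\cos\theta_j\,a_j^2 .
\]
The first form is non-degenerate, and both $(A_j)$ and $(a_j)$ are
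orthonormal coordinates for it. Both diagonalize the second form. Since
$a_j(x)=-2$, its eigenvalues are the distinct numbers $-2\cos\theta_j$. After
reordering, we therefore have $A_j=\pm a_j$. Inverting the $j$-th pair
changes the sign of $A_j$, so we may assume that $A_j=a_j$. The second
identity now gives $\cos\vartheta_j=\cos\theta_j$. Hence
$\omega_j=\zeta^{-j}$ and $L_j=\ell_j$, and \eqref{eq:ell-lambda} shows that
$\lambda'_j=\lambda_j$.
\end{proof}

Apply this to the closure of a link complement, with $d=0$ and
$\sigma=\sigma_1$. By \eqref{eq:sigmap} and \eqref{eq:tau-link}, we obtain:

\begin{theorem}\label{thm:links}
For an oriented link $K$ with $k$ components in an integral homology sphere,
\[
  \sum_\lambda\chi\bigl(\KHI^N(K,\lambda)\bigr)\,e^{\lambda\cdot s}
  =\pm\prod_{j=1}^{N-1}\bigl(t_j^{1/2}-t_j^{-1/2}\bigr)^{k-1}\Delta_K(t_j),
\]
where $t_j=e^{\lambda_j\cdot s}$. \qed
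\end{theorem}

Distinct exponentials are linearly independent and the $\lambda_j$ form a
basis, so the case $k=1$ is Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:applications}

\subsection{Eigenvalues for a surface times a circle}

In the introduction to \cite{DIS}, the existence of suitable eigenvalues on
$V_g$ is named as one of two missing ingredients for a sutured theory in
rank $N\ge4$. For $N=2$ and $N=3$ they were found in \cite{Mu} and
\cite[Proposition 5.7]{DX}. Theorem~\ref{thm:closed} produces the analogous
eigenvalues of the surface operators in every rank.

\begin{corollary}
Let $g\ge1$, and let $n_1,\dots,n_{N-1}$ be integers with $|n_j|\le g-1$.
Then $\sum n_j\lambda_j$ is a simultaneous eigenvalue of
$(\alpha_2,\dots,\alpha_N)$ on $V_g^\circ$.
\end{corollary}

\begin{proof}
The torsion of $S^1\times\Sigma_g$ for the class $[\Sigma_g]$ is
$\pm(t-2+t^{-1})^{g-1}$, in which $t^n$ has non-zero coefficient whenever
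$|n|\le g-1$. So the generalized eigenspace has non-zero Euler
characteristic.
\end{proof}

\subsection{Representations of knot groups}

Let $J_N\in SU(N)$ be the matrix
$c\operatorname{diag}(1,\zeta,\dots,\zeta^{N-1})$, where $c=1$ for odd $N$
and $c=e^{\pi i/N}$ for even $N$. Daemi and Xie \cite{DX} asked whether the
group of every non-trivial knot in a homology sphere has a non-abelian
representation in $SU(N)$ taking a meridian to $J_N$. The answer is yes if
$N$ is divisible by $2$ or $3$ \cite{KM-sutures,DIS}. For a knot with
$\Delta_K\ne1$, metabelian representations give a positive answer for
infinitely many $N$; see \cite{BF} and \cite[section 1.1]{DX}. For such knots
we can now treat all $N$.

\begin{corollary}
Let $K$ be a knot in an integral homology sphere, with $\Delta_K\ne1$. For
every $N\ge2$, the knot group has a representation in $SU(N)$ with
non-abelian image which takes a meridian to $J_N$.
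\end{corollary}

\begin{proof}
We argue as in \cite{KM-sutures,DX}. Suppose first that $N$ is prime, and
that every representation taking the meridian to $J_N$ is abelian. Consider
a critical point of the Chern--Simons functional on $(Z(K),\gamma)$. Since
$\gamma\cdot R=1$, its holonomy around the meridian is conjugate to $\zeta$
times itself, and so is conjugate to $J_N$. By assumption, the connection is
then abelian on the knot complement $M$. It is therefore pulled back by the
map $Z(K)\to T^3$ that collapses $M$ onto a solid torus. On $T^3$ there are
$N$ critical points, all non-degenerate \cite[section 4.1]{KM-knot}.

On $M$, the complexified adjoint local system is a sum of characters sending
the meridian to $N$-th roots of unity. None of these is a root of
$\Delta_K$, because $N$ is prime and $\Delta_K(1)=1$. So the collapsing map
induces an isomorphism on the twisted cohomology of $M$, and hence on that
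of $Z(K)$, by Mayer--Vietoris. The $N$ critical points on $Z(K)$ are thus
non-degenerate, and $\dim I(Z(K),\gamma)\le N$. But
Corollary~\ref{cor:rank} gives $\dim\KHI^N(K)\ge3^{N-1}>N$, a contradiction.

In general, let $p$ be a prime factor of $N$. Then $J_N$ is conjugate to a
block sum of scalar multiples of $J_p$. Take the corresponding sum of twists,
by characters of the knot group, of a non-abelian representation in $SU(p)$.
Its determinant is a character which is trivial on the meridian, so it takes
values in $SU(N)$.
\end{proof}

\end{document}
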